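\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Pb}{\mathbb P}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ur}{\underline r}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\dimh}{\mathrm{dim}_{\mathrm{H}}}
\DeclareMathOperator{\dimhu}{\overline{\mathrm{dim}}_{\mathrm{H}}}
\DeclareMathOperator{\dimlocu}{\overline{\mathrm{dim}}_{\mathrm{loc}}}
\DeclareMathOperator{\dimlocl}{\underline{\mathrm{dim}}_{\mathrm{loc}}}
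\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[Dimension of random covering sets]{A short proof of the dimension
formula for random covering sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Place balls of radii $k^{-\alpha}$ at independent samples from a compactly
supported probability measure on $\R^d$. J\"arvenp\"a\"a, J\"arvenp\"a\"a,
Myllyoja and Stenflo proved that the points covered infinitely often form
almost surely a set of Hausdorff dimension $\frac1\alpha$, provided
$\frac1\alpha$ does not exceed the upper Hausdorff dimension of the measure.
This confirmed the Ekstr\"om--Persson conjecture in that range. We give a
short, self-contained proof based on the additivity of variances, the
Cauchy--Schwarz inequality and one sequence of nested cubes. The same
argument yields the bounds of these authors for arbitrary radii, and the lower
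bound of J\"arvenp\"a\"a, Myllyoja and Seuret for every $\alpha>0$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Given balls $B_1,B_2,\dots$ in $\R^d$, the points that they cover infinitely
often make up the set
\[
\limsup_{k\to\infty}B_k=\bigcap_{n=1}^\infty\bigcup_{k=n}^\infty B_k.
\]
It is called a random covering set if the radii are prescribed and the centres
are independent with a common law $\mu$ (see Definition~\ref{def:set}). We are
interested in its Hausdorff dimension.

For uniformly distributed arcs of lengths $k^{-\alpha}$, $\alpha>1$, on the
circle, Fan and Wu \cite{FW} found the dimension $\frac1\alpha$, and Durand
\cite{Dur} treated arbitrary lengths. Persson \cite{Per15} and Feng et al.\
\cite{FJJS} replaced balls by general sets. For singular $\mu$, the local
structure of the measure enters. Seuret \cite{Seu} computed the dimension for
Gibbs measures. Ekstr\"om and Persson \cite{EP} obtained bounds for arbitrary
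$\mu$ and radii $k^{-\alpha}$, and conjectured a formula in terms of the
multifractal spectrum. Their formula gives $\frac1\alpha$ when $\frac1\alpha$
does not exceed the upper Hausdorff dimension of $\mu$. This case was proved by
J\"arvenp\"a\"a, J\"arvenp\"a\"a, Myllyoja and Stenflo \cite{JJMS}. Later
J\"arvenp\"a\"a, Myllyoja and Seuret \cite{JMS} showed that the conjectured
value is a lower bound for every $\alpha$, which gives a second proof, and that
equality may fail outside the above range.

Both proofs are rather involved. The one in \cite{JJMS} obtains a measure of
finite energy on the limsup set from a lemma of \cite{EJJ}. For this it needs
continuous random densities which converge weakly and obey asymptotically sharp
energy bounds, and much of the work goes into the mutual energies of different
balls. The one in \cite{JMS} introduces hitting operators on compact sets and
iterates them transfinitely. It proves a hitting theorem for their fixed
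points, again through weak convergence and \cite{EJJ}, and then studies the
dimensions of suitable fixed points.

In this paper we give a direct proof of the theorem of \cite{JJMS}
(Theorem~\ref{thm:main}). We put a random measure on each ball and
\emph{subtract its mean}. By independence, the terms involving two different
balls then vanish in expectation, so it suffices to estimate one ball at a
time. The price is that our measures are signed, and cannot serve as mass
distributions. We use them instead to test covers. By the Cauchy--Schwarz
inequality, a single energy bound controls the fluctuations on the complements
of all small covers at once, and this shows that every such cover misses a
point of the limsup set (Theorem~\ref{thm:criterion}). The proof needs no weak
convergence, limit measure, density theorem or hitting theorem, and it does not
change the law of the centres.

Several ingredients come from earlier work. Expected energies of measures on
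the generating sets are used in \cite{Per15,FJJS,JJMS}. Criteria for limsup
sets in terms of bounded energies of weakly convergent positive measures are
due to Persson and Reeve \cite{PR} and Persson \cite{Per19}. The dyadic form of
the energy is classical, see \cite{PP}. Arguing against a given cover, instead
of building a Cantor set, is the approach to mass transference of Hussain and
Simmons \cite{HS} and Eriksson-Bique \cite{EB}, and our nested cubes are a form
of the Baire category argument used in \cite{KPX}. Dividing an indicator by its
expectation is the usual normalisation in the second moment method, as in the
covering martingales of \cite{Kah,AM}. Finally, we follow \cite{EP,JJMS} in
passing to a Frostman piece of $\mu$, and we take from
\cite[Section~5]{JJMS} the observation that one good radius yields a whole
block of good indices. What we add is the centred criterion of
Theorem~\ref{thm:criterion} and the short proofs that it allows.

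Section~\ref{notation} contains the statements. After two elementary lemmas in
Section~\ref{lemmas}, we prove the criterion in Section~\ref{proofofcriterion}
and deduce Theorem~\ref{thm:main} in Section~\ref{proofofmain}. The remaining
sections are not needed for that theorem. Section~\ref{proofofgeneral} treats
arbitrary radii, and Section~\ref{further} recovers the lower bound of
\cite{JMS} and the main technical theorem of \cite{JJMS}.

\section{Notation and Results}\label{notation}

Our notation mostly follows \cite{JJMS}. Let $\mc P(\R^d)$ be the set of Borel
probability measures on $\R^d$ with compact support. Balls $B(x,r)$ are open.
The diameter, interior and indicator function of a set $A$ are written $|A|$,
$\inter A$ and $\chi_A$, and $\mc H^t$ is the $t$-dimensional Hausdorff
measure. If $\mu(A)>0$, we put $\mu_A:=\mu(A)^{-1}\mu|_A$. The constant
implicit in $\lesssim$ may depend on $d$ and on the measures and exponents that
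have been fixed, but never on an index, a cube or the random centres.

For $\mu\in\mc P(\R^d)$, let $\dimlocl\mu(x)$ and $\dimlocu\mu(x)$ be the lower
and upper limits of $\log\mu(B(x,r))/\log r$ as $r\to0$. As is well known, both
lie in $[0,d]$ for $\mu$-almost every $x$. The upper Hausdorff dimension of
$\mu$ is
\[
\dimhu\mu:=\esssup_{x\sim\mu}\dimlocl\mu(x).
\]

\begin{definition}\label{def:set}
Let $\mu\in\mc P(\R^d)$, let $\ur=(r_k)_{k=1}^\infty$ be positive numbers and
let $\omega=(\omega_k)_{k=1}^\infty$ have law $\Pb:=\mu^\N$. The associated
\emph{random covering set} is
\[
E_{\ur}(\omega):=\limsup_{k\to\infty}B_k,\quad\text{where }
B_k:=B(\omega_k,r_k).
\]
\end{definition}

The zero-one law makes $\dimh E_{\ur}(\omega)$ almost surely constant. We call
the constant $f_\mu(\ur)$, or $f_\mu(\alpha)$ if $r_k=k^{-\alpha}$. Each tail
of the sequence $(B_k)$ covers $E_{\ur}(\omega)$, so
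\begin{equation}\label{upper}
f_\mu(\ur)\le s_2(\ur):=\inf\Bigl\{t>0\Bigm|\sum_{k=1}^\infty r_k^t<\infty
\Bigr\},\quad\text{and in particular}\quad f_\mu(\alpha)\le\frac1\alpha.
\end{equation}
Our main goal is a short proof of the following result
\cite[Theorem~2.3]{JJMS}.

\begin{theorem}\label{thm:main}
For all $\mu\in\mc P(\R^d)$ and $\alpha>0$ with $\frac1\alpha\le\dimhu\mu$, we
have
\[
f_\mu(\alpha)=\frac1\alpha.
\]
\end{theorem}

We also prove its companion for arbitrary radii \cite[Theorem~2.5]{JJMS}.

\begin{theorem}\label{thm:general}
Suppose that $\mu\in\mc P(\R^d)$, $r_k\to0$ and $s_2(\ur)<\dimhu\mu$. Then
\[
s_2(\ur)\,\overline\delta\le f_\mu(\ur)\le s_2(\ur),\quad\text{where }
\overline\delta:=\esssup_{\substack{x\sim\mu\\ \dimlocl\mu(x)>s_2(\ur)}}
\frac{\dimlocl\mu(x)}{\dimlocu\mu(x)}.
\]
\end{theorem}

Closing the balls enlarges the limsup set and preserves \eqref{upper}, so both
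theorems also hold for closed balls.

To state our criterion, let $\mc D$ be the family of half-open dyadic cubes
$Q\subset\R^d$ with side length $\ell(Q)\le1$. For $t>0$, the \emph{dyadic
$t$-energy} of a finite signed Borel measure $\lambda$ is
\[
\|\lambda\|_t^2:=\sum_{Q\in\mc D}\ell(Q)^{-t}\lambda(Q)^2\in[0,\infty].
\]
We call $\nu\in\mc P(\R^d)$ \emph{$s$-Frostman} if there is a constant $C$ such
that $\nu(A)\le C|A|^s$ for all Borel sets $A$.

\begin{theorem}\label{thm:criterion}
Let $\mu$ and $\ur$ be as in Definition~\ref{def:set}, let $0<t<s$ and let
$\nu\in\mc P(\R^d)$ be $s$-Frostman. For $k\in\N$, let $g_k\ge0$ be a
$\mu\times\nu$-integrable Borel function on $\R^d\times\R^d$. Define random
measures $X_k$ and their mean measures $m_k$ by
\[
X_k(A):=\int_{A\cap B_k}g_k(\omega_k,x)\,d\nu(x)\quad\text{and}\quad
m_k(A):=\E X_k(A).
\]
Assume that
\begin{enumerate}
\item[(i)] $\sum_{k=1}^\infty m_k(A)=\infty$ for every Borel set $A$ with
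$\nu(A)>0$, and
\item[(ii)] $\sum_{k=1}^\infty\E\|X_k\|_t^2<\infty$.
\end{enumerate}
Then $\mc H^t(E_{\ur}(\omega))>0$ almost surely. In particular,
$f_\mu(\ur)\ge t$.
\end{theorem}

\section{Preliminary lemmas}\label{lemmas}

Both lemmas of this section are standard. The first one is a dyadic version of
\cite[Section~3]{EP}.

\begin{lemma}\label{lem:energy}
Let $0<t<s$ and $a,\rho>0$. If a finite Borel measure $\lambda\ge0$ satisfies
$\lambda(Q)\le a\min\{\ell(Q),\rho\}^s$ for all $Q\in\mc D$, then
\[
\|\lambda\|_t^2\le c\,a\rho^{s-t}\lambda(\R^d),
\]
where $c$ depends only on $s$ and $t$.
\end{lemma}

\begin{proof}
Apply the assumption to one factor of $\lambda(Q)^2$. Since the cubes of side
length $2^{-j}$ partition $\R^d$, we get
\[
\|\lambda\|_t^2\le a\lambda(\R^d)\Bigl(\rho^s\sum_{2^{-j}>\rho}2^{jt}
+\sum_{2^{-j}\le\rho}2^{-j(s-t)}\Bigr).
\]
It remains to sum the two geometric series.
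\end{proof}

\begin{lemma}\label{lem:cover}
Let $E\subset\R^d$ and $t,\varepsilon>0$. If $\mc H^t(E)=0$, there is a
disjoint family $\mc U\subset\mc D$ with
$\sum_{R\in\mc U}\ell(R)^t<\varepsilon$ whose union contains $E$ in its
interior.
\end{lemma}

\begin{proof}
Cover $E$ by open balls $V_i$ with $|V_i|\le1$ and
$\sum_i|V_i|^t<2^{-d-t}\varepsilon$. Cover each $V_i$ by at most $2^d$ cubes
$R\in\mc D$ with $|V_i|\le\ell(R)<2|V_i|$. Of all these cubes, keep the maximal
ones.
\end{proof}

\section{Proof of Theorem \ref{thm:criterion}}\label{proofofcriterion}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
The measures $m_k$ are finite and, almost surely, so are all $X_k$. Set
$S_n:=\sum_{k=1}^n(X_k-m_k)$. For each $Q\in\mc D$, independence gives
\[
\E\bigl(S_n(Q)^2\bigr)=\sum_{k=1}^n\Var X_k(Q)
\le\sum_{k=1}^\infty\E\bigl(X_k(Q)^2\bigr).
\]
Multiplying by $\ell(Q)^{-t}$ and summing over $Q$, we see from (ii) that
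$\sup_n\E\|S_n\|_t^2<\infty$. By Fatou's lemma, almost surely
\begin{equation}\label{bounded}
\liminf_{n\to\infty}\|S_n\|_t<\infty.
\end{equation}
Fix such an $\omega$. The rest of the proof is deterministic.

Suppose that $\mc H^t(E_{\ur}(\omega))=0$. Take $\mc U$ from
Lemma~\ref{lem:cover} and let $U$ be its union, so that
$E_{\ur}(\omega)\subset\inter U$. As $\nu(R)\lesssim\ell(R)^s\le\ell(R)^t$ for
$R\in\mc D$, we may arrange that
\[
\sum_{R\in\mc U}\ell(R)^t\le1\quad\text{and}\quad\nu(U)<1.
\]
Call a cube $Q\in\mc D$ \emph{free} if $\nu(Q\setminus U)>0$. Free cubes exist
because $\nu(U)<1$.

\medskip
\noindent\emph{Claim. If $Q$ is free, then for infinitely many $k$ there is a
free cube $Q'\subset Q$ with $\overline{Q'}\subset B_k$.}
\medskip

No member of $\mc U$ contains $Q$, so those meeting $Q$ are proper subcubes of
it. By the Cauchy--Schwarz inequality,
\begin{align*}
|S_n(Q\setminus U)|
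&=\Bigl|S_n(Q)-\sum_{R\in\mc U,\,R\subsetneq Q}S_n(R)\Bigr|\\
&\le\Bigl(\ell(Q)^t+\sum_{R\in\mc U}\ell(R)^t\Bigr)^{1/2}\|S_n\|_t
\le\sqrt2\,\|S_n\|_t.
\end{align*}
Hence
\[
\sum_{k=1}^nX_k(Q\setminus U)\ge\sum_{k=1}^nm_k(Q\setminus U)
-\sqrt2\,\|S_n\|_t.
\]
Condition (i) concerns the deterministic measures $m_k$ and holds for every
Borel set of positive $\nu$-measure. It therefore applies to $Q\setminus U$,
although $U$ was chosen after $\omega$. Together with \eqref{bounded}, it shows
that the right-hand side is unbounded from above. Thus $X_k(Q\setminus U)>0$,
and so $\nu((Q\cap B_k)\setminus U)>0$, for infinitely many $k$. Since $B_k$ is
open, $Q\cap B_k$ is a countable union of dyadic cubes with closures in $B_k$.
For each such $k$, one of these cubes must be free. This proves the claim.

Applying the claim repeatedly, we find free cubes
$Q_1\supset Q_2\supset\cdots$ and indices $k_1<k_2<\cdots$ with
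$\overline{Q_j}\subset B_{k_j}$. The sets $\overline{Q_j}\setminus\inter U$ are
compact, non-empty and nested, so they have a common point. This point belongs
to $E_{\ur}(\omega)$ but not to $\inter U$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{proofofmain}

From now on we write
\[
p_k(x):=\mu(B(x,r_k))=\Pb(x\in B_k).
\]
This function is lower semicontinuous, and hence Borel.

\begin{lemma}\label{lem:main}
Let $\mu,\nu\in\mc P(\R^d)$ and $\alpha>0$. Suppose that $\nu$ is $s$-Frostman
and that $\dimlocl\mu(x)<u$ for $\nu$-almost every $x$. If $0<t<s$ and
$t+u-s<\frac1\alpha$, then $f_\mu(\alpha)\ge t$.
\end{lemma}

\begin{proof}
Let $r_k=k^{-\alpha}$ and $G_k:=\{x\mid p_k(x)\ge r_k^u\}$. We apply
Theorem~\ref{thm:criterion} to
\[
X_k(A):=\frac1k\int_{A\cap B_k\cap G_k}\frac{d\nu(x)}{p_k(x)}.
\]
By Fubini's theorem, $m_k=\frac1k\,\nu|_{G_k}$.

To verify (i), let $\dimlocl\mu(x)<u$. Then $r^{-u}\mu(B(x,r))$ is unbounded as
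$r\to0$, so there are arbitrarily large real numbers $y$ with
\[
\mu\bigl(B(x,(2y)^{-\alpha})\bigr)\ge y^{-\alpha u}.
\]
For $y\le k\le2y$, this gives $p_k(x)\ge y^{-\alpha u}\ge r_k^u$, that is,
$x\in G_k$. Since $\sum_{y\le k\le2y}\frac1k\to\log2$ as $y\to\infty$, the
series $\sum_k\frac1k\chi_{G_k}(x)$ diverges. This holds for $\nu$-almost every
$x$, and integration over $A$ gives (i).

To verify (ii), note that for every $Q\in\mc D$,
\[
X_k(Q)\le k^{-1}r_k^{-u}\,\nu(Q\cap B_k)
\lesssim k^{-1}r_k^{-u}\min\{\ell(Q),r_k\}^s.
\]
As $\E X_k(\R^d)\le\frac1k$, Lemma~\ref{lem:energy} yields
\[
\E\|X_k\|_t^2\lesssim k^{-2}r_k^{s-t-u}=k^{-2+\alpha(t+u-s)}.
\]
This is summable because $\alpha(t+u-s)<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{upper}, it is enough to prove that $f_\mu(\alpha)\ge t$ whenever
$0<t<\frac1\alpha$. Since $t<\dimhu\mu$, we can choose $s$ and $u$ with
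\[
t<s<\dimhu\mu<u\quad\text{and}\quad u-s<\frac1\alpha-t.
\]
The set where $\dimlocl\mu(x)>s$ has positive $\mu$-measure, and
$\sup_{r>0}r^{-s}\mu(B(x,r))$ is finite at each of its points. Hence, for some
$C$, the closed set
\[
K:=\{x\mid\mu(B(x,r))\le Cr^s\text{ for all }r>0\}
\]
has positive $\mu$-measure. A set $A$ containing a point $x\in K$ lies in
$B(x,r)$ for all $r>|A|$, so $\nu:=\mu_K$ is $s$-Frostman. Moreover,
$\dimlocl\mu(x)\le\dimhu\mu<u$ for $\nu$-almost every $x$. Now apply
Lemma~\ref{lem:main}.
\end{proof}

\section{Proof of Theorem \ref{thm:general}}\label{proofofgeneral}

\begin{proof}[Proof of Theorem \ref{thm:general}]
Write $s_2:=s_2(\ur)$. In view of \eqref{upper}, we have to show that
$f_\mu(\ur)\ge t$ whenever $0<t<s_2\overline\delta$. After discarding finitely
many balls, we may assume that all $r_k\le1$.

On a set of positive $\mu$-measure we have $\dimlocl\mu(x)>s_2$ and
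$t\dimlocu\mu(x)<s_2\dimlocl\mu(x)$. For almost every such $x$, there are
rational numbers $s,u$ and an integer $C\ge1$ such that $s_2<s<u$,
$\frac{tu}s<s_2$ and
\begin{equation}\label{twosided}
C^{-1}r^u\le\mu(B(x,r))\le Cr^s\quad\text{for all }0<r\le1.
\end{equation}
There are only countably many triples $(s,u,C)$, so one of them serves all $x$
in a Borel set $K$ of positive measure. Then $t<s$ and, as before,
$\nu:=\mu_K$ is $s$-Frostman. Choose $0<\sigma<s_2$ with
$2\sigma-\frac{tu}s>s_2$, and set
\[
X_k(A):=r_k^\sigma\int_{A\cap B_k\cap K}\frac{d\nu(x)}{p_k(x)}.
\]
Then $m_k=r_k^\sigma\nu$, and condition (i) of Theorem~\ref{thm:criterion}
holds since $\sigma<s_2$.

The ball $B_k$ can be covered by Borel sets $P$ with $|P|<r_k$ whose number
depends only on $d$. On each $P$ we have $p_k\ge\mu(P)$, whence
$\int_{P\cap K}p_k^{-1}\,d\mu\le1$. Therefore $X_k(\R^d)\lesssim r_k^\sigma$.
By \eqref{twosided}, we also have $X_k(Q)\lesssim r_k^{\sigma-u}\ell(Q)^s$ for
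$Q\in\mc D$. These two bounds combine to
\[
X_k(Q)\lesssim r_k^{\sigma-u}\min\{\ell(Q),r_k^{u/s}\}^s,
\]
and Lemma~\ref{lem:energy} gives
\[
\E\|X_k\|_t^2\lesssim r_k^{\sigma-u}\,r_k^{u(s-t)/s}\,r_k^\sigma
=r_k^{2\sigma-tu/s}.
\]
By the choice of $\sigma$, condition (ii) holds as well. Thus
$f_\mu(\ur)\ge t$.
\end{proof}

\section{Further consequences of Theorem \ref{thm:criterion}}\label{further}

The measure $\nu$ in Lemma~\ref{lem:main} may be singular with respect to
$\mu$. For this reason the lemma also gives the lower bound of \cite{JMS}. For
$v\ge0$, let
\[
F_\mu(v):=\dimh\{x\in\spt\mu\mid\dimlocl\mu(x)\le v\},
\]
and let $\overline F_\mu$ be the least increasing $1$-Lipschitz function that
majorises $F_\mu$. The value conjectured for $f_\mu(\alpha)$ in \cite{EP} is
$\overline F_\mu(\frac1\alpha)$.

\begin{corollary}
For all $\mu\in\mc P(\R^d)$ and $\alpha>0$, we have
$f_\mu(\alpha)\ge\overline F_\mu(\frac1\alpha)$.
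\end{corollary}

\begin{proof}
The function $h(y):=\sup_{v\ge0}\bigl(F_\mu(v)-\max\{v-y,0\}\bigr)$ is
increasing, $1$-Lipschitz and at least $F_\mu$, so $h\ge\overline F_\mu$. Let
$0<t<h(\frac1\alpha)$. Then there are $v\ge0$, $s<F_\mu(v)$ and $u>v$ such that
$t<s-\max\{u-\frac1\alpha,0\}$. By Frostman's lemma \cite[Theorem~8.8]{Mat},
every Borel set of Hausdorff dimension greater than $s$ contains the support of
an $s$-Frostman measure. Take such a measure $\nu$ on the set defining
$F_\mu(v)$. Lemma~\ref{lem:main} gives $f_\mu(\alpha)\ge t$.
\end{proof}

We end with the technical theorem on which the proofs in \cite{JJMS} rest
(Theorem~2.8 of the arXiv version). It is stated in terms of the Riesz energy
$I_t(\lambda):=\iint|x-y|^{-t}\,d\lambda(x)\,d\lambda(y)$.

\begin{corollary}
Let $\mu\in\mc P(\R^d)$ be $s$-Frostman, let $0<t<s$ and suppose that
$r_k\to0$. Given numbers $b_k>0$, put
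$A_k:=\{z\in\spt\mu\mid I_t(\mu_{B(z,r_k)})\le b_k^{-1}\}$. If
$\sum_kb_k\chi_{A_k}=\infty$ $\mu$-almost everywhere, then $f_\mu(\ur)\ge t$.
\end{corollary}

\begin{proof}
We use the weights of the Abel--Dini theorem. Let
$T_k:=1+\sum_{j\le k}b_j\chi_{A_j}$ for $k\ge0$, and
$w_k:=b_k\chi_{A_k}/T_k$ for $k\ge1$. Then
\[
\sum_{k=n+1}^Nw_k\ge1-\frac{T_n}{T_N}\quad\text{and}\quad
\sum_{k=1}^\infty\frac{w_k^2}{b_k}
\le\sum_{k=1}^\infty\Bigl(\frac1{T_{k-1}}-\frac1{T_k}\Bigr)\le1.
\]
The first inequality shows that $\sum_kw_k=\infty$ $\mu$-almost everywhere.
Apply Theorem~\ref{thm:criterion} with $\nu=\mu$ and
$X_k:=w_k(\omega_k)\mu_{B_k}$. For a Borel set $A$, the density theorem
\cite[Corollary~2.14]{Mat} states that $\mu_{B(z,r)}(A)\to1$ as $r\to0$ for
$\mu$-almost every $z\in A$. If $\mu(A)>0$, it follows that
\[
\sum_{k=1}^\infty m_k(A)
=\int\sum_{k=1}^\infty w_k(z)\,\mu_{B(z,r_k)}(A)\,d\mu(z)=\infty,
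\]
which is (i). Since $\sum_{Q\ni x,y}\ell(Q)^{-t}\lesssim|x-y|^{-t}$, we have
$\|\lambda\|_t^2\lesssim I_t(\lambda)$ for all measures $\lambda\ge0$. Hence
$\sum_k\E\|X_k\|_t^2\lesssim\int\sum_kw_k^2b_k^{-1}\,d\mu\le1$, which is (ii).
\end{proof}

\end{document}
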